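\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\tG}{\widetilde{\cG}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\id}{\operatorname{id}}

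\begin{document}

\title{Smooth Tangent Groupoids for Singular Carnot Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Ponge attached to every Carnot manifold $M$ a Lie groupoid that deforms $M\times M$ to the bundle of tangent groups, and they asked for an extension to non-equiregular structures. Mohsen found one, but it is a topological groupoid whose space of units is singular. We study when a Lie groupoid exists. We show that it exists for every real-analytic structure, and for every smooth structure outside a set of infinite codimension. Its manifold of units is a proper modification of $M\times\R$, and its fibers over $t=0$ are the tangent cones. The exceptional set cannot be removed: there is a smooth bracket-generating plane field on $\R^3$ for which no such groupoid exists, even with orbifold singularities. We also extend the Carnot differential to this setting.
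\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the tangent groupoid of a filtration whose ranks are allowed to jump. We call singular Carnot manifold a manifold $M$ whose sheaf $\cX$ of vector fields is filtered by locally finitely generated modules,
\begin{equation}\label{eq:filtration}
 \cH_1\subset\cH_2\subset\cdots\subset\cH_r=\cX,\qquad [\cH_w,\cH_{w'}]\subset\cH_{w+w'}.
\end{equation}
The main examples are the Carnot-Carath\'eodory manifolds, equiregular or not. The Carnot manifolds of~\cite{CP} are those for which every $\cH_w$ consists of the sections of a subbundle.

For Carnot manifolds, Choi-Ponge~\cite[\S9]{CP} proved that $M\times M\times\R^*$ and the bundle of tangent groups glue to a Lie groupoid over $M\times\R$. This generalized a construction of Connes~\cite{Co} and answered a question of Bella\"iche~\cite{Be}. Other proofs are in~\cite{vEY,HS}. In their last remark Choi and Ponge asked for a non-equiregular version, which they expected to be a manifold with orbifold-type singularities.

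The best answer so far is due to Mohsen~\cite{Mo1,Mo2}. He completed $M\times(0,\infty)$ inside a Grassmann bundle, built a locally compact groupoid over the completion, and used it to compute all the tangent cones. This groupoid underlies the theory of maximal hypoellipticity in~\cite{AMY,Mo3}. Its fibers are smooth, but its space of units is singular in general, even for polynomial vector fields (Example~\ref{ex:cone}). That space is a Nash blow-up, and Nash blow-ups are known to carry Lie algebroids in the cases where they happen to be smooth (see~\cite{Lo}). The related question of when a singular foliation acquires a Lie groupoid after blowing up is raised in~\cite[\S5.2]{DS}.

Here we keep the full conclusion of the theorem of Choi and Ponge. By a smooth tangent groupoid we mean a Hausdorff Lie groupoid that extends $M\times M\times\R^*$, whose Lie algebroid is generated by the vector fields $t^wX$, $X\in\cH_w$, and whose units form a manifold $N$ proper over $M\times\R$. The choice $N=M\times\R$ is possible exactly for Carnot manifolds (Corollary~\ref{cor:equiregular}). We give a necessary and sufficient condition on $N$ for the groupoid to exist. The groupoid is then unique, and its fibers over $t=0$ are homogeneous spaces of the tangent groups (Theorem~\ref{thm:criterion}).

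Our first main result is that \emph{every real-analytic singular Carnot manifold has a canonical smooth tangent groupoid} (Theorem~\ref{thm:analytic}). No assumption is made on the singular set.

Resolution of singularities is not available for smooth functions. Nevertheless, our second main result is that \emph{every smooth structure outside a set of infinite codimension has a smooth tangent groupoid} (Theorem~\ref{thm:smooth}). In particular, in a generic family with any finite number of parameters, every member has one (Corollary~\ref{cor:families}). The proof resolves singularities in spaces of jets and pulls the result back by transversality.

It is natural to hope that no exception is needed. Our third main result is that \emph{this is false, already for a bracket-generating plane field on $\R^3$} (Theorem~\ref{thm:counter}). In this example Mohsen's space of units is not locally connected. So it is not an orbifold, nor the proper image of one. We do not have an intrinsic description of the exceptional structures. The example shows that they cannot be recognized from Taylor series.

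Finally, we show that a Carnot map extends to a morphism of smooth tangent groupoids as soon as it extends to the units (Theorem~\ref{thm:maps}). For analytic maps with relatively compact image this can always be arranged (Proposition~\ref{prop:lift}). For Carnot manifolds the morphism restricts at $t=0$ to the Carnot differential of~\cite{CP}.

Several ideas are borrowed. Describing the groupoid through its Lie algebroid is the approach of van Erp-Yuncken~\cite{vEY}. The description of the fibers, and the use of a lower bound for periods to separate arrows, come from Mohsen~\cite{Mo1,Mo2} and Debord~\cite{De2}. The ideal that we resolve is generated by the determinants of Nagel-Stein-Wainger~\cite{NSW}. The notion of a property that holds outside infinite codimension is Tougeron's~\cite{To}. A contrast between analytic and flat structures was found for Weyl laws by Colin de Verdi\`ere-Hillairet-Tr\'elat~\cite{CHT}.

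Section~\ref{sec:singular} contains the definitions. In Section~\ref{sec:groupoid} we construct the groupoid over a given manifold of units. Section~\ref{sec:analytic} treats analytic structures and Section~\ref{sec:smooth} smooth ones. The counterexample is in Section~\ref{sec:counter}, and Section~\ref{sec:maps} deals with tangent maps.

\section{Singular Carnot Manifolds}\label{sec:singular}
In this section we fix the setting and introduce the ideal that controls the problem. Throughout, $M$ is a connected manifold of dimension $n$.

\subsection{Definitions and examples}
\begin{definition}
A \emph{singular Carnot manifold} of step $r$ is a pair $(M,\cH)$, where the $\cH_w$ are locally finitely generated sheaves of $C^\infty$-modules satisfying~\eqref{eq:filtration}, with $\cH_0=0$ and $\cH_w=\cX$ for $w\ge r$. It is \emph{analytic} if $M$ is real-analytic and $\cH$ is generated by a filtration with the same properties of the sheaf of analytic vector fields.
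\end{definition}

We do not require $r$ to be minimal. A \emph{generating system} over an open set consists of vector fields $X_1,\dots,X_m$ with weights $w_1,\dots,w_m\in\{1,\dots,r\}$ such that, for each $w$, those of weight $\le w$ generate $\cH_w$. Locally we then have
\begin{equation}\label{eq:L}
 [X_i,X_j]=\sum_{w_k\le w_i+w_j}L_{ij}^k(x)X_k .
\end{equation}

\begin{example}\label{ex:presentation}
Let $E=E_1\oplus\cdots\oplus E_r$ be a graded vector bundle over $M$ and $\rho:E\to TM$ a bundle map. Let $Z_1,\dots,Z_\ell$ be the image of a local graded frame. Give each $Z_i$ its degree as weight, and give an iterated bracket the sum of the weights of its entries. We call $\rho$ a \emph{presentation} if the brackets of weight $\le r$ span $TM$ everywhere. They then form a generating system of a filtration~\eqref{eq:filtration}, which does not depend on the frame. Locally every singular Carnot manifold arises in this way. The case $E=E_1$ is that of Carnot-Carath\'eodory manifolds, of constant or variable rank.
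\end{example}

\subsection{Tangent groups}
Let $\fm_x$ be the ideal of germs of functions vanishing at $x$. As in~\cite{AMY}, set
\[
 \fg M(x)=\bigoplus_{w=1}^r\cH_{w,x}\big/\big(\cH_{w-1,x}+\fm_x\cH_{w,x}\big).
\]
The bracket of vector fields makes this a graded nilpotent Lie algebra. It is spanned by the classes $\xi_i(x)$ of the $X_i$ in degree $w_i$. The \emph{tangent group} $GM(x)$ is $\fg M(x)$ with the Baker-Campbell-Hausdorff product. Its connected subgroups are the subalgebras of $\fg M(x)$.

\subsection{The volume ideal}
Let $t$ be the second coordinate on $M\times\R$. Given a generating system in a chart, set
\[
 Y_i=t^{w_i}X_i,\qquad \lambda_I=\det(Y_{i_1},\dots,Y_{i_n}),\qquad I=(i_1,\dots,i_n).
\]
The $Y_i$ generate the same module as all the vector fields $t^wX$, $X\in\cH_w$. Hence the $\lambda_I$ generate a sheaf of ideals $\cI$ on $M\times\R$ that depends only on $\cH$. We call it the \emph{volume ideal}. It contains $t^{nr}$, and its zero set is $M\times\{0\}$.

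From~\eqref{eq:L} and the formula for the Lie derivative of an $n$-vector we get
\begin{gather}
 [Y_i,Y_j]=\sum_{w_k\le w_i+w_j}t^{w_i+w_j-w_k}L_{ij}^kY_k,\label{eq:YY}\\
 Y_i\lambda_I=(\operatorname{div}Y_i)\lambda_I+\sum_{\nu=1}^n\det\big(Y_{i_1},\dots,[Y_i,Y_{i_\nu}],\dots,Y_{i_n}\big).\label{eq:invariance}
\end{gather}
In particular $Y_i\cI\subset\cI$.

For $t\ne0$ the $\lambda_I(x,t)$ are Pl\"ucker coordinates for the kernel of the surjection $\R^m\ni v\mapsto\sum v_iY_i(x,t)$. Mohsen's space of units~\cite{Mo2} is the closure of the graph of $[\lambda_I]$ over $t>0$.

\begin{example}\label{ex:cone}
For the vector fields $\partial_{x_1},\partial_{x_2},x_1x_2\partial_y$ of weight $1$ on $\R^3$ we find $\cI=t^3(x_1,t)(x_2,t)$. In the chart $\sigma_i=t/x_i$, the closure of the graph of $[\lambda_I]$ over $t\neq0$ is the singular quadric $\sigma_1x_1=\sigma_2x_2$.
\end{example}

\section{The Tangent Groupoid over a Modification}\label{sec:groupoid}
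In this section we find the manifolds that can serve as units of a smooth tangent groupoid.

\subsection{Admissible modifications}
A \emph{modification} of $M\times\R$ is a proper smooth map $\pi:N\to M\times\R$ from a manifold $N$, such that $N^*=\pi^{-1}(M\times\R^*)$ is dense and is mapped diffeomorphically onto $M\times\R^*$. We identify $N^*$ with $M\times\R^*$ and write $N_x=\pi^{-1}(x,0)$. By density, an isomorphism between two modifications is unique. So modifications given over an open cover of $M$ glue together whenever they are isomorphic over the overlaps.

We write $\br,\bs$ for the range and source maps of a groupoid, and $1_p$ for its units. On $M\times M\times\R^*$ we have $\br(x,y,t)=(x,t)$ and $\bs(x,y,t)=(y,t)$. Sections of the Lie algebroid are identified with left-invariant vector fields, which are tangent to the range fibers.

\begin{definition}\label{def:groupoid}
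A \emph{smooth tangent groupoid} of $(M,\cH)$ is a Hausdorff Lie groupoid $\cG$ with connected range fibers, whose units form a modification $N$ of $M\times\R$, and such that:
\begin{enumerate}
\item[(i)] The part of $\cG$ over $N^*$ is $M\times M\times\R^*$.
\item[(ii)] The vector fields $t^wX$, $X\in\cH_w$, extend from $N^*$ to sections of the Lie algebroid of $\cG$, and generate it.
\end{enumerate}
\end{definition}

\begin{definition}
A modification $\pi:N\to M\times\R$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] The vector fields $t^wX$, $X\in\cH_w$, extend smoothly from $N^*$ to $N$.
\item[(A2)] The ideal $\pi^*\cI$ is locally principal.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:algebroid}
A modification is admissible if and only if \textup{(A1)} holds and the extended vector fields generate a locally free module of rank $n$.
\end{lemma}
\begin{proof}
Suppose that $N$ is admissible, and let $f$ generate $\pi^*\cI$ near $p\in N$. It does not vanish on $N^*$. Write $\lambda_I=a_If$ and $f=\sum b_I\lambda_I$. By density $\sum a_Ib_I=1$, so some $\lambda_I$ generates $\pi^*\cI$ near $p$. The $Y_i$, $i\in I$, are then independent on $N^*$ near $p$. By Cramer's rule every $Y_j$ is a combination of them with coefficients $\pm\lambda_{I'}/\lambda_I$, which are smooth on $N$. So they form a basis.

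Conversely, if the module is free of rank $n$ near $p$, then it has a basis $(Y_i)_{i\in I}$, and every $\lambda_{I'}$ is a smooth multiple of $\lambda_I$.
\end{proof}

\subsection{Construction of the groupoid}
Let $N$ be admissible. By Lemma~\ref{lem:algebroid} and~\eqref{eq:YY}, the $Y_i$ generate the sections of a Lie algebroid $A\to N$ whose anchor is injective over the dense open set $N^*$. Such an algebroid is integrable by a theorem of Debord~\cite{De1} (see also~\cite{CF}). Let $\tG$ be its integration with simply connected range fibers $\tG^p$. These fibers are Hausdorff, but $\tG$ need not be. Over $N^*$ it is the product of the fundamental groupoid of $M$ with $\R^*$. Recall that an integral curve of a left-invariant vector field exists as long as its image under $\bs$ does.

\begin{lemma}\label{lem:fibers}
Let $x\in M$. The group $GM(x)$ acts on the right on $N_x$, and transitively on each fiber $\tG^p$, $p\in N_x$. The stabilizer of $1_p$ is
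\[
 K_p=\Big\{\sum v_i\xi_i(x);\ \sum v_iY_i(p)=0\ \text{in }A_p\Big\}.
\]
Under the identification $\tG^p=K_p\backslash GM(x)$ we have
\begin{equation}\label{eq:product}
 \bs(p,K_pg)=pg,\qquad (p,K_pg)\cdot(pg,K_{pg}g')=(p,K_pgg').
\end{equation}
\end{lemma}
\begin{proof}
Let $X\in\cH_{w,x}$. The section $t^wX$ of $A$ vanishes along $N_x$ if $X$ lies in $\cH_{w-1,x}+\fm_x\cH_{w,x}$, or if $w>r$. Its anchor is $\pi$-related to a vector field that vanishes at $(x,0)$, so its flow preserves the compact set $N_x$. Hence $\bs(\tG^p)\subset N_x$, and we obtain a Lie algebra map from $\fg M(x)$ to complete vector fields on $\tG^p$. These vector fields span every tangent space.

The map therefore integrates to a transitive right action of $GM(x)$. The stabilizer of $1_p$ has Lie algebra $K_p$. It is connected because $\tG^p$ is simply connected, so it equals $K_p$. The action covers the flows of the anchors on $N_x$ and commutes with left multiplications. This gives~\eqref{eq:product}.
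\end{proof}

Let $\cL\subset\tG$ consist of the units and of the arrows $\gamma$ over $N^*$ with $\br(\gamma)=\bs(\gamma)$. This is a normal subgroupoid.

\begin{lemma}\label{lem:closed}
The set $\cL$ is a closed submanifold of $\tG$, and $\br:\cL\to N$ is a local diffeomorphism.
\end{lemma}
\begin{proof}
Over $N^*$ this is clear, since there $\tG$ is a covering of $M\times M\times\R^*$. Let $\gamma_k\in\cL$ converge to $\gamma\in\tG^p$ with $p\in N_x$. It suffices to show that $\gamma$, and $\gamma_k$ for large $k$, are units.

Take a generating system near $x$, and cut it off so that it has compact support in a chart $\R^n$. For $v\in\R^m$ let $a_v=\sum v_iY_i$. Its anchor is complete, because $\pi$ is proper. Let $\Exp(q,v)\in\tG^q$ be the image of $1_q$ under the time-one flow of $a_v$. For $q\in N_{x'}$ with $x'$ near $x$, Lemma~\ref{lem:fibers} gives
\begin{equation}\label{eq:Exp}
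 \Exp(q,v)=\Big(q,\,K_q\sum v_i\xi_i(x')\Big).
\end{equation}
Thus $\Exp(p,\cdot)$ is a surjective submersion onto $\tG^p$. As $\br(\Exp(q,v))=q$, the map $\Exp$ is a submersion along $\{p\}\times\R^m$. So we can write $\gamma=\Exp(p,v)$ and, for large $k$, $\gamma_k=\Exp(p_k,v_k)$ with $(p_k,v_k)\to(p,v)$.

We claim that $a_{v_k}(p_k)=0$ for large $k$. If $p_k\notin N^*$, then $\gamma_k$ is a unit and the claim follows from~\eqref{eq:Exp}. Suppose that $p_k=(x_k,t_k)\in N^*$. The integral curve $c:[0,1]\to\R^n$ of $\sum v_{k,i}t_k^{w_i}X_i$ starting at $x_k$ is closed. This vector field has Lipschitz constant $\epsilon_k=O(|t_k|)$. Since $\int_0^1\dot c=0$, we get
\[
 |\dot c(s)|=\Big|\int_0^1\big(\dot c(s)-\dot c(s')\big)\,ds'\Big|\le\epsilon_k\max|\dot c|.
\]
Once $\epsilon_k<1$ this forces $\dot c=0$. The anchor is injective at $p_k$, so the claim follows.

By continuity $a_v(p)=0$ as well. Hence $\gamma_k=1_{p_k}$ and $\gamma=1_p$.
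\end{proof}

These lemmas lead to the following criterion.

\begin{theorem}\label{thm:criterion}
A modification $N$ is the manifold of units of a smooth tangent groupoid $\cG$ if and only if it is admissible. In that case $\cG$ is unique, and
\[
 \cG=(M\times M\times\R^*)\sqcup\bigsqcup_{x\in M}\ \bigsqcup_{p\in N_x}K_p\backslash GM(x),
\]
with the product over $t=0$ given by~\eqref{eq:product}.
\end{theorem}
\begin{proof}
Necessity follows from Lemma~\ref{lem:algebroid}, since by density the anchor is injective on sections.

Suppose that $N$ is admissible, and set $\cG=\tG/\cL$. By Lemma~\ref{lem:closed}, $\cL$ is covered by local sections of $\br$. Left multiplication by these sections gives local diffeomorphisms of $\tG$. The quotient map is therefore open. It is locally injective, because the units are open in $\cL$. So $\cG$ is a Lie groupoid with Lie algebroid $A$. The graph of the equivalence relation is defined by $\bs(\gamma)=\bs(\gamma')$ and $\gamma'\gamma^{-1}\in\cL$. It is closed, and hence $\cG$ is Hausdorff. The quotient turns the fundamental groupoid over $N^*$ into the pair groupoid, and changes nothing over $t=0$.

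Any other smooth tangent groupoid over $N$ is a quotient $\tG/\cL'$, with $\br:\cL'\to N$ a local diffeomorphism. The set $\cL'$ is closed because the quotient is Hausdorff, and it agrees with $\cL$ over $N^*$. Both $\cL$ and $\cL'$ are the closures of their parts over $N^*$, so they are equal.
\end{proof}

\begin{corollary}\label{cor:equiregular}
There is a smooth tangent groupoid with units $M\times\R$ if and only if $(M,\cH)$ is a Carnot manifold.
\end{corollary}
\begin{proof}
On a Carnot manifold a frame adapted to the filtration is a generating system, so $\cI$ is principal. Conversely, let $(Y_i)_{i\in I}$ be a basis near $(x,0)$. It is independent for $t\ne0$, so $(X_i)_{i\in I}$ is a frame near $x$. If $\sum_{i\in I}a_iX_i$ lies in $\cH_w$, then the functions $t^{w-w_i}a_i$ are smooth. So $a_i=0$ for $w_i>w$, and $\cH_w$ comes from a subbundle.
\end{proof}

For a Carnot manifold and $N=M\times\R$ the groups $K_p$ are trivial, and $\cG$ is the groupoid of~\cite{CP,vEY}.

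\begin{remark}
The kernel of $v\mapsto a_v(p)$ depends smoothly on $p\in N$. Since $\pi$ is proper, every limit of such kernels along a sequence $(x_k,t_k)\to(x,0)$ in $N^*$ is attained at a point of $N_x$. Suppose that $M$ is a Carnot-Carath\'eodory manifold with distance $d$. By~\cite[Theorem~A]{Mo2}, the fibers of $\cG$ over $t=0$ are then the pointed Gromov-Hausdorff limits of the spaces $(M,|t_k|^{-1}d,x_k)$, and all such limits occur.
\end{remark}

\section{Analytic Carnot Manifolds}\label{sec:analytic}
In this section we obtain admissible modifications from resolution of singularities. We use the functorial form of Hironaka's theorem~\cite{Hi}, which is due to Bierstone-Milman~\cite{BM1} and~\cite[Theorem~1.3]{BM2}. Their algorithm applies to both the algebraic and the analytic categories (see also~\cite{Ko,Wl}).

\begin{theorem}[\cite{BM1,BM2}]\label{thm:BM}
Let $Q$ be a real-analytic manifold and $\cJ$ a locally finitely generated sheaf of analytic ideals with nowhere dense zero set. There is a canonical proper analytic map $\Pi:\tQ\to Q$, called the principalization of $\cJ$, with the following properties.
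\begin{enumerate}
\item[(a)] Over any relatively compact open set, $\Pi$ is a finite composition of blow-ups with smooth centers lying over the zero set of $\cJ$.
\item[(b)] Near each point of $\tQ$, the ideal $\Pi^*\cJ$ is generated by a monomial in suitable coordinates.
\item[(c)] If $F:Q'\to Q$ is an analytic submersion, then the blow-ups for $F^*\cJ$ are the pullbacks of those for $\cJ$, up to trivial ones. In particular $\widetilde{Q'}=Q'\times_Q\tQ$.
\item[(d)] If $Q$ is a nonsingular real algebraic variety and $\cJ$ is generated by regular functions, then the centers, the exceptional divisors and $\Pi$ are algebraic.
\end{enumerate}
\end{theorem}

The next lemma is a standard consequence of~(c).

\begin{lemma}\label{lem:lift}
An analytic vector field $\eta$ on $Q$ with $\eta\cJ\subset\cJ$ lifts to each of the successive blow-ups, and the lifts are tangent to the centers.
\end{lemma}
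\begin{proof}
The flow $\varphi$ of $\eta$ is a submersion from a neighborhood of $\{0\}\times Q$ in $\R\times Q$ to $Q$. If $f$ is a column of local generators of $\cJ$, then $f\circ\varphi$ satisfies a linear differential equation in the time variable $s$. So $f\circ\varphi(s,\cdot)$ is the product of $f$ by an invertible analytic matrix. Thus $\varphi$ and the projection onto $Q$ pull $\cJ$ back to the same ideal. By~(c), $\varphi$ lifts analytically to each blow-up and preserves the centers. Now differentiate at $s=0$.
\end{proof}

\begin{theorem}\label{thm:analytic}
Every analytic singular Carnot manifold has a smooth tangent groupoid. Its manifold of units can be taken to be the principalization of the volume ideal.
\end{theorem}
\begin{proof}
Use analytic generating systems, and let $\pi:N\to M\times\R$ be the principalization of the analytic ideal generated by the $\lambda_I$. By (a) and (b) it is a modification that satisfies (A2). By~\eqref{eq:invariance} and Lemma~\ref{lem:lift} the $Y_i$ lift to $N$, which gives (A1). Theorem~\ref{thm:criterion} now applies.
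\end{proof}

\begin{remark}
This $N$ depends only on the analytic filtration. By (c), analytic isomorphisms of filtrations lift to it. Over an open set where $\cH$ is given by subbundles, $\cI$ is generated by a power of $t$. So it is pulled back from $\R$, and by (c) the map $\pi$ is an isomorphism there.
\end{remark}

\section{Smooth Carnot Manifolds}\label{sec:smooth}
In this section we treat smooth structures. Throughout, we fix the step $r$ and the graded bundle $E$, and we let the presentation $\rho$ of Example~\ref{ex:presentation} vary.

\subsection{Transverse pullbacks}
Let $B$ be an analytic manifold and $\cJ$ an ideal on $Q=B\times\R$ with zero set $B\times\{0\}$. Write its principalization as $\Pi=(\beta,\tau):\tQ\to B\times\R$. The set $\{\tau=0\}$ is a divisor with normal crossings. For $j\ge1$ let $D_j$ be the submanifold of points at which it has exactly $j$ branches.

Let $O\subset M$ be open. We say that a smooth map $f:O\to B$ is \emph{transverse at $x$} if it is transverse at $x$ to all the maps $\beta|_{D_j}$. Set
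\[
 N_f=\{(x,e)\in O\times\tQ;\ f(x)=\beta(e)\},\qquad \pi(x,e)=(x,\tau(e)).
\]

\begin{lemma}\label{lem:transverse}
Transversality is an open condition on $x$. If $f$ is transverse at every point, then $N_f$ is a modification of $O\times\R$ with the following property.

Let $V$ be a vector space and $v:O\to V$ a smooth map. Let $\eta$ be an analytic vector field on $V\times B\times\R$, tangent to the factor $B$, that preserves the pullback of $\cJ$. If $Y$ is a smooth vector field on $O\times\R$, tangent to $O$, such that
\begin{equation}\label{eq:eta}
 f'(x)Y(x,t)=\eta\big(v(x),f(x),t\big),
\end{equation}
then $Y$ extends smoothly to $N_f$.
\end{lemma}
\begin{proof}
Near $e\in D_j$ the divisor is $\{y_1\cdots y_j=0\}$. At every nearby point of the divisor, the tangent space of the stratum contains the $\partial_{y_i}$, $i>j$, and these span $T_eD_j$ at $e$. So transversality persists near $(x,e)$. Openness follows because $\Pi$ is proper.

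Assume that $f$ is transverse everywhere. As $\beta$ is a submersion where $\tau\ne0$, the map $f$ is transverse to $\beta$, and $N_f$ is a manifold. The map $\pi$ is proper and is a diffeomorphism over $t\ne0$. Let $(x,e)\in N_f$ with $e\in D_j$, and let $\zeta\in T_e\tQ$. Write $\beta'\zeta=f'\theta+\beta'\zeta_0$ with $\zeta_0\in T_eD_j$. Then $(\theta,\zeta-\zeta_0)$ is tangent to $N_f$. So $y_1,\dots,y_j$ are part of a coordinate system on $N_f$, and the set $\{\tau\neq0\}$ is dense in $N_f$.

By Theorem~\ref{thm:BM}(c) and Lemma~\ref{lem:lift}, $\eta$ lifts to a vector field $\tilde\eta$ on $V\times\tQ$ that is tangent to the factor $\tQ$. By~\eqref{eq:eta}, the vector field
\[
 (x,e)\longmapsto\big(Y(x,\tau(e)),\,\tilde\eta(v(x),e)\big)
\]
is tangent to $N_f$. It extends $Y$.
\end{proof}

\subsection{The universal modification}
In a chart and a graded frame, $\rho$ is a map $Z=(Z_1,\dots,Z_\ell)$ from an open subset of $\R^n$ to $\R^{n\ell}$. We use the brackets of weight $\le r$ as generating system. Their values at $x$ are polynomials in the jet $j_x^{r-1}Z$.

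For $k\ge r-1$, let $J^k$ be the set of $k$-jets at $0$ for which these brackets span $\R^n$. It is Zariski open in the space of polynomial maps of degree $\le k$. We move jets at other points to $0$ by translation. The $\lambda_I$ are polynomials on $J^{r-1}\times\R$, and they generate an ideal $\cJ_0$ with zero set $J^{r-1}\times\{0\}$. If $f(x)=j^{r-1}_xZ$, then $\cI$ is the pullback of $\cJ_0$ by $f\times\id$.

We say that $\rho$ is \emph{transverse at $x$} if $f$ is, with respect to $(J^{r-1},\cJ_0)$.

\begin{lemma}\label{lem:universal}
This condition does not depend on the chart or the frame. Over the open set where it holds, the manifolds $N_f$ glue to an admissible modification $N_\rho$.
\end{lemma}
\begin{proof}
Theorem~\ref{thm:BM}(b) gives (A2) on $N_f$. To prove (A1), write $j^{2r}_xZ=(f(x),v(x))$, where $v(x)\in V$ collects the derivatives of orders $r$ to $2r$. The derivative of $f$ along $Y_i$ is a polynomial in $(v(x),f(x),t)$ that does not depend on $Z$. This defines a vector field $\eta_i$ on $V\times J^{r-1}\times\R$ for which~\eqref{eq:eta} holds with $Y=Y_i$.

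The coefficients in~\eqref{eq:L} can be chosen to be analytic functions of $j^{2r}_xZ$. Indeed, if $w_i+w_j\le r$, then $[X_i,X_j]$ is one of the $X_k$. Otherwise we apply to it the right inverse $X^T(XX^T)^{-1}$ of the matrix $X=(X_1,\dots,X_m)$. Every point of $V\times J^{r-1}$ is the jet of some $Z$. So~\eqref{eq:YY} and~\eqref{eq:invariance} show that $\eta_i$ preserves the pullback of $\cJ_0$. Lemma~\ref{lem:transverse} then gives (A1).

Let $\Gamma$ be the Lie group of pairs formed by the $r$-jet of a diffeomorphism fixing $0$ and the $(r-1)$-jet of a change of graded frame. It acts analytically on $J^{r-1}$. A change of chart and frame replaces $f$ by $x\mapsto g(x)f(x)$, with $g$ a smooth map to $\Gamma$. A change of chart multiplies the $\lambda_I$ by a Jacobian. A change of frame replaces a bracket of weight $w$ by a combination of brackets of weight $\le w$, with coefficients polynomial in the jets.

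Hence the action and the projection $\Gamma\times J^{r-1}\times\R\to J^{r-1}\times\R$ pull $\cJ_0$ back to the same ideal. By Theorem~\ref{thm:BM}(c) the action lifts analytically to $\tQ$, where it preserves the $D_j$. The diffeomorphism $(x,e)\mapsto(x,g(x)e)$ then identifies the two transversality conditions and the two fiber products.
\end{proof}

Thom's theorem already shows that a generic presentation is transverse everywhere. To go further we have to deal with the points where transversality fails.

\begin{definition}
The presentation $\rho$ is \emph{tame at $a\in M$} if there is a neighborhood $O$ of $a$ such that $\rho$ is transverse on $O\setminus\{a\}$, and $N_\rho$ extends from $O\setminus\{a\}$ to an admissible modification of $O\times\R$.
\end{definition}

\begin{lemma}\label{lem:tame}
If $\rho$ is tame at every point, then $(M,\cH)$ has a smooth tangent groupoid.
\end{lemma}
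\begin{proof}
The points where $\rho$ is not transverse form a closed discrete set. Choose disjoint neighborhoods $O$ of these points, and glue the corresponding modifications to $N_\rho$. Properness and admissibility are local over $M$, so Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{The exceptional jets}
The next lemma is the key step. It shows that, however degenerate a jet may be, most of its prolongations force tameness.

\begin{lemma}\label{lem:prolongation}
Let $k\ge r-1$, and let $S\subset J^k$ be a nonsingular Zariski locally closed set of pure dimension. Let $\hat S$ be its preimage in $J^{k+r}$. There is a semialgebraic set $\Sigma(S)\subset\hat S$ with $\dim\Sigma(S)<\dim\hat S$, such that every smooth $Z$ with $j_0^{k+r}Z\in\hat S\setminus\Sigma(S)$ is tame at $0$.
\end{lemma}
\begin{proof}
\emph{Step 1: an algebraic model.} Any smooth $Z$ with $j_0^kZ=P\in S$ can be written near $0$ as
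\begin{equation}\label{eq:taylor}
 Z(x)=P(x)+\sum_{|\alpha|=k+1}x^\alpha h_\alpha(x),
\end{equation}
where $h=(h_\alpha)$ is smooth. Let $U$ be the vector space of $(r-1)$-jets of such maps $h$. There is a polynomial map $\Psi$ on $S\times\R^n\times U$ such that
\[
 j^{r-1}_xZ=\Psi\big(P,x,j_x^{r-1}h\big).
\]
Set $B=\Psi^{-1}(J^{r-1})$. This is a nonsingular variety that contains $S\times\{0\}\times U$. On $B\times\R$ consider the ideal
\[
 \cJ=\fm\cdot(\Psi\times\id)^*\cJ_0,\qquad \fm=(x_1,\dots,x_n,t).
\]
Its zero set is $B\times\{0\}$. Let $\Pi=(\beta,\tau)$ be its principalization, with strata $D_j$. In a local domain, the factors of a nonzero principal ideal are principal. So $\fm$ and $(\Psi\times\id)^*\cJ_0$ both pull back to locally principal ideals. Their generators divide the monomial that generates $\Pi^*\cJ$, so they are monomials up to units.

Set $F(x)=(P,x,j_x^{r-1}h)$, so that $f=\Psi\circ F$.

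\emph{Step 2: if $F$ is transverse at $0$, then $Z$ is tame at $0$.} In that case $F$ is transverse on a neighborhood $O$ of $0$. The modification $N_F$ satisfies (A2) by Step 1.

For (A1) we argue as in Lemma~\ref{lem:universal}, now letting $v(x)$ collect the derivatives of $h$ of orders $r$ to $2r$. The derivative of $F$ along $Y_i$ is a universal polynomial $\eta_i$ in $(v(x),F(x),t)$, with zero component along $S$. The jet $j_x^{2r}Z$ is a polynomial in $(v(x),F(x))$, and every point of $V\times B$ arises from some $(P,h,x)$. So $\eta_i$ preserves $(\Psi\times\id)^*\cJ_0$ by~\eqref{eq:YY} and~\eqref{eq:invariance}. It also preserves $\fm$, because $\eta_it=0$ and the functions $\eta_ix_\nu$ are divisible by $t$. Hence it preserves $\cJ$, and Lemma~\ref{lem:transverse} gives (A1).

At a point $x\ne0$ one of the $x^\alpha$ is nonzero, and multiplication by it is a bijection on jets at $x$. So $\Psi$ is a submersion there. Moreover $\fm$ is the unit ideal there. By Theorem~\ref{thm:BM}(c), over $\{x\ne0\}$ the map $\Pi$ and its strata are the pullbacks of those of $\cJ_0$. Therefore $f$ is transverse on $O\setminus\{0\}$, and $N_F=N_f$ over this set. Thus $Z$ is tame at $0$.

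\emph{Step 3: a condition for transversality at $0$.} Let $D_j'$ be the part of $D_j$ that $\beta$ maps into $\{x=0\}$. At a point of $D'_j$ the monomial generating $\Pi^*\fm$ vanishes, so it is divisible by the equation of a branch through that point. This whole branch is mapped into $\{x=0\}$. Hence $D_j'$ is open in $D_j$.

Let $\Delta\subset S\times U$ be the union of the sets of critical values of the maps
\[
 \beta:D_j'\longrightarrow S\times\{0\}\times U .
\]
By Theorem~\ref{thm:BM}(d) and the semialgebraic Sard theorem~\cite{BCR}, $\Delta$ is semialgebraic and $\dim\Delta<\dim(S\times U)$. The image of $F'(0)$ is complementary to the tangent space of $S\times\{0\}\times U$. So $F$ is transverse at $0$ whenever $(P,j_0^{r-1}h)\notin\Delta$.

\emph{Step 4: choice of $h$.} Regard the elements $u\in U$ as families of polynomials of degree $<r$, and define
\[
 \Theta:S\times U\longrightarrow\hat S,\qquad \Theta(P,u)=P+\sum_{|\alpha|=k+1}x^\alpha u_\alpha(x).
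\]
This map is onto, and its fibers are affine spaces of constant dimension. Let $\Sigma(S)$ be the set of $z\in\hat S$ with $\Theta^{-1}(z)\subset\Delta$. It is semialgebraic, and $\dim\Sigma(S)<\dim\hat S$ since its preimage lies in $\Delta$.

Suppose that $j_0^{k+r}Z\in\hat S\setminus\Sigma(S)$. Choose $(P,u)\notin\Delta$ in the fiber over this jet. By Taylor's formula $Z-\Theta(P,u)=\sum_{|\alpha|=k+1} x^\alpha R_\alpha(x)$ with $j_0^{r-1}R_\alpha=0$. Then $h=u+R$ satisfies~\eqref{eq:taylor} and $j_0^{r-1}h=u$. By Steps 3 and 2, $Z$ is tame at $0$.
\end{proof}

Iterating the lemma gives the main result of this section. Set $k_d=(d+1)r-1$.

\begin{theorem}\label{thm:smooth}
For every $d\ge0$ there is a closed semialgebraic set $\Sigma_d\subset J^{k_d}$ of codimension at least $d$ with the following property. Let $\rho$ be a smooth presentation. Suppose that each $x\in M$ has a chart and a graded frame in which $j_x^{k_d}Z\notin\Sigma_d$ for some $d$. Then $(M,\cH)$ has a smooth tangent groupoid.
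\end{theorem}
\begin{proof}
By Lemma~\ref{lem:tame} it suffices to construct $\Sigma_d$ so that $j_0^{k_d}Z\notin\Sigma_d$ implies tameness at $0$. Take $\Sigma_0=J^{r-1}$. Given $\Sigma_d$, write its Zariski closure in $J^{k_d}$, which has the same dimension, as a finite union of nonsingular Zariski locally closed sets $S$ of pure dimension. Let $\Sigma_{d+1}$ be the closure in $J^{k_d+r}$ of the union of the sets $\Sigma(S)$. It has codimension at least $d+1$.

Suppose that $j_0^{k_{d+1}}Z\notin\Sigma_{d+1}$. If $j_0^{k_d}Z\notin\Sigma_d$, then $Z$ is tame at $0$ by induction. Otherwise $j_0^{k_d}Z$ lies in one of the sets $S$, and Lemma~\ref{lem:prolongation} applies.
\end{proof}

\begin{corollary}\label{cor:families}
Let $T$ be any manifold. In the space of smooth families $(\rho_u)_{u\in T}$ of presentations, with the Whitney $C^\infty$ topology, there is an open dense set of families all of whose members have a smooth tangent groupoid.
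\end{corollary}
\begin{proof}
Fix $d>n+\dim T$. Cover $M\times T$ by a locally finite family of compact sets, each lying over the domain of a chart and a frame. Consider the families whose $k_d$-jets in $x$ avoid $\Sigma_d$ on each of these compact sets. They form an open set because $\Sigma_d$ is closed. This set is dense by Thom's transversality theorem, since $\Sigma_d$ is a finite union of submanifolds of codimension greater than $\dim(M\times T)$.
\end{proof}

\section{A Structure with No Smooth Tangent Groupoid}\label{sec:counter}
In this section we show that the exceptional set in Theorem~\ref{thm:smooth} is needed. Let $g(z)=e^{-1/z^2}\sin(1/z)$, with $g(0)=0$. On $\R^3$ consider the plane field spanned by
\begin{equation}\label{eq:counter}
 X_1=\partial_x,\qquad X_2=\partial_y+b\,\partial_z,\qquad b=\tfrac13x^3+xg(z).
\end{equation}
Set $h=x^2+g(z)$. We have
\[
 [X_1,X_2]=h\partial_z,\quad [X_1,h\partial_z]=2x\partial_z,\quad [X_2,h\partial_z]=(b\,\partial_zh-h\,\partial_zb)\partial_z,\quad [X_1,x\partial_z]=\partial_z .
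\]
Both $b$ and $\partial_zb$ are divisible by $x$. So the plane field is bracket-generating of step $4$, and $X_1$, $X_2$, $h\partial_z$, $x\partial_z$, $\partial_z$ is a generating system with weights $1,1,2,3,4$. Up to sign, the nonzero $\lambda_I$ are $t^4h$, $t^5x$ and $t^6$. For $t\neq0$ their ratio is
\[
 \sigma=[\,h:tx:t^2\,]\in\R\mathrm{P}^2 .
\]

\begin{lemma}\label{lem:notlc}
Let $N$ be a metrizable space that contains $\R^3\times\R^*$, or $\R^3\times(0,\infty)$, as a dense subspace $N^*$. Suppose that the inclusion of $N^*$ in $\R^3\times\R$ extends to a proper continuous map on $N$, and that $\sigma$ extends continuously to $N$. Then $N$ is not locally connected.
\end{lemma}
\begin{proof}
Let $\Omega\subset N$ be the open set where $\sigma=[\sigma_0:\sigma_1:\sigma_2]$ satisfies $\sigma_0\sigma_2<0$. On $\Omega\cap N^*$ we have $h<0$, and so $g(z)<0$. By density $g(z)\le0$ on all of $\Omega$.

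Choose $z_k\to0$ with $g(z_k)<0$, and let $p_k\in N^*$ be the point with $x=y=0$, $z=z_k$ and $t=\sqrt{-g(z_k)}$. Then $\sigma(p_k)=[-1:0:1]$. By properness a subsequence converges to a point $p$. This point lies in $\Omega$, and $z(p)=0$.

Suppose that $p$ had a connected neighborhood contained in $\Omega$. Its image under $z$ would be an interval containing $0$ and some $z_k$. But $g$ takes positive values on every such interval, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:counter}
The Carnot-Carath\'eodory manifold~\eqref{eq:counter} has no smooth tangent groupoid. Moreover, its space of units in the sense of Mohsen is not locally connected. So that space is not the image of a manifold or an orbifold, with or without corners, under a proper continuous map.
\end{theorem}
\begin{proof}
On an admissible modification, one of the three nonzero $\lambda_I$ locally divides the others. So $\sigma$ extends continuously, and Lemma~\ref{lem:notlc} shows that no admissible modification exists. The first assertion now follows from Theorem~\ref{thm:criterion}.

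Mohsen's space is the closure of the graph of $\sigma$ over $t>0$, so Lemma~\ref{lem:notlc} applies to it as well. A proper continuous surjection onto it is a quotient map, and quotient maps preserve local connectedness.
\end{proof}

\begin{remark}
The proof applies to every neighborhood of the origin. Replacing $g$ by $0$ gives polynomial vector fields with the same Taylor series at the origin, and these have a smooth tangent groupoid by Theorem~\ref{thm:analytic}. So no condition on Taylor series is both necessary and sufficient.
\end{remark}

\section{Tangent Maps}\label{sec:maps}
In this section we extend the Carnot differential and the functoriality results of~\cite{CP}. Let $(M,\cH)$ and $(M',\cH')$ be singular Carnot manifolds. Primes denote the objects attached to $M'$.

A smooth map $\phi:M\to M'$ is a \emph{Carnot map} if, for local generating systems, there are smooth functions $c_{ik}$ such that
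\[
 d\phi_x\big(X_i(x)\big)=\sum_{w'_k\le w_i}c_{ik}(x)X'_k(\phi(x)).
\]
It is an \emph{analytic} Carnot map if all these data can be taken analytic. On $M\times\R^*$ we then have
\begin{equation}\label{eq:map}
 d(\phi\times\id)Y_i=\sum_{w'_k\le w_i}t^{w_i-w'_k}c_{ik}\;Y'_k\circ(\phi\times\id).
\end{equation}

\begin{theorem}\label{thm:maps}
Let $\cG$ and $\cG'$ be smooth tangent groupoids with units $N$ and $N'$, and let $\phi:M\to M'$ be a Carnot map. Then $\phi\times\phi\times\id$ extends to a morphism of Lie groupoids $\Phi:\cG\to\cG'$ if and only if $\phi\times\id$ extends to a smooth map $\tilde\phi:N\to N'$. The extension is unique, and for $p\in N_x$ we have
\begin{equation}\label{eq:differential}
 \Phi\Big(p,\,K_p\sum_iv_i\xi_i(x)\Big)=\Big(\tilde\phi(p),\,K'_{\tilde\phi(p)}\sum_{w_i=w'_k}v_ic_{ik}(x)\,\xi'_k(\phi(x))\Big).
\end{equation}
\end{theorem}
\begin{proof}
The condition is clearly necessary, and uniqueness follows from density. Suppose that $\tilde\phi$ exists. Applying~\eqref{eq:map} to a local basis of $A$ chosen among the $Y_i$, we see that $d\phi$ extends to a smooth bundle map $A\to A'$ over $\tilde\phi$. By density this map satisfies~\eqref{eq:map} for all $i$ and is a morphism of Lie algebroids.

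By Lie's second theorem (see~\cite{MM}) it integrates to a morphism $\tG\to\cG'$. Over $N^*$ this sends a path from $x$ to $y$ to $(\phi(x),\phi(y),t)$. So it maps $\cL$ to units, and descends to $\cG$.

Along $N_x$ the right-hand side of~\eqref{eq:map} reduces to $\sum_{w'_k=w_i}c_{ik}(x)Y'_k$, which has constant coefficients. Taking time-one flows and using~\eqref{eq:Exp} gives~\eqref{eq:differential}.
\end{proof}

For Carnot manifolds with $N=M\times\R$ and $N'=M'\times\R$, the condition is automatic and~\eqref{eq:differential} is the Carnot differential of~\cite[\S5]{CP}. In general~\eqref{eq:differential} is a map between tangent cones. The smoothness of $\Phi$ expresses that this map osculates $\phi$, uniformly in the base point. The chain rule follows from uniqueness.

\begin{proposition}\label{prop:lift}
Let $\phi:M\to M'$ be an analytic Carnot map with relatively compact image, and let $N'$ be given by Theorem~\ref{thm:analytic}. There is an admissible modification $N$ of $M\times\R$ such that $\phi\times\id$ extends to an analytic map $N\to N'$.
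\end{proposition}
\begin{proof}
The centers for $M'$ lie over $t=0$. So, near $\overline{\phi(M)}\times\R$, the manifold $N'$ is obtained by finitely many blow-ups $Q_{j+1}\to Q_j$ with centers $C_j$, starting from $Q_0=M'\times\R$. By Lemma~\ref{lem:lift} the $Y'_k$ lift to $Q_j$ and are tangent to $C_j$.

We construct analytic admissible modifications $N^{(j)}$ of $M\times\R$, together with analytic extensions $\phi_j:N^{(j)}\to Q_j$ of $\phi\times\id$. For $j=0$ we use Theorem~\ref{thm:analytic}. Given $\phi_j$, let $\cJ$ be the pullback by $\phi_j$ of the ideal of $C_j$. Its zero set lies over $t=0$. By density~\eqref{eq:map} holds for $\phi_j$, so the $Y_i$ preserve $\cJ$.

Let $N^{(j+1)}$ be the principalization of $\cJ$. It satisfies (A1) by Lemma~\ref{lem:lift}, and it inherits (A2) from $N^{(j)}$. As $\cJ$ becomes invertible on it, the universal property of the blow-up provides $\phi_{j+1}$. The last step gives $N$.
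\end{proof}

\begin{thebibliography}{99}
\bibitem{AMY} I. Androulidakis, O. Mohsen, R. Yuncken, \emph{A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer-Nourrigat conjecture}, arXiv:2201.12060.
\bibitem{Be} A. Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, in Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.
\bibitem{BM1} E. Bierstone, P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997), 207--302.
\bibitem{BM2} E. Bierstone, P. Milman, \emph{Functoriality in resolution of singularities}, Publ. Res. Inst. Math. Sci. 44 (2008), 609--639.
\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{CP} W. Choi, R. Ponge, \emph{Tangent maps and tangent groupoid for Carnot manifolds}, Differential Geom. Appl. 62 (2019), 136--183; arXiv:1510.05851.
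\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet, E. Tr\'elat, \emph{Spectral asymptotics for sub-Riemannian Laplacians}, arXiv:2212.02920.
\bibitem{Co} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.
\bibitem{CF} M. Crainic, R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157 (2003), 575--620.
\bibitem{De1} C. Debord, \emph{Holonomy groupoids of singular foliations}, J. Differential Geom. 58 (2001), 467--500.
\bibitem{De2} C. Debord, \emph{Longitudinal smoothness of the holonomy groupoid}, C. R. Math. Acad. Sci. Paris 351 (2013), 613--616.
\bibitem{DS} C. Debord, G. Skandalis, \emph{Lie groupoids, pseudodifferential calculus and index theory}, arXiv:1907.05258.
\bibitem{vEY} E. van Erp, R. Yuncken, \emph{On the tangent groupoid of a filtered manifold}, Bull. Lond. Math. Soc. 49 (2017), 1000--1012.
\bibitem{HS} A. R. Haj Saeedi Sadegh, N. Higson, \emph{Euler-like vector fields, deformation spaces and manifolds with filtered structure}, Doc. Math. 23 (2018), 293--325.
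\bibitem{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. 79 (1964), 109--326.
\bibitem{Ko} J. Koll\'ar, \emph{Lectures on Resolution of Singularities}, Princeton Univ. Press, 2007.
\bibitem{Lo} R. Louis, \emph{On Nash resolution of (singular) Lie algebroids}, Math. Z. 311 (2025), article 24.
\bibitem{MM} I. Moerdijk, J. Mr\v{c}un, \emph{Introduction to Foliations and Lie Groupoids}, Cambridge Univ. Press, 2003.
\bibitem{Mo1} O. Mohsen, \emph{Blow-up groupoid of singular foliations}, arXiv:2105.05201.
\bibitem{Mo2} O. Mohsen, \emph{Tangent groupoid and tangent cones in sub-Riemannian geometry}, arXiv:2212.01652.
\bibitem{Mo3} O. Mohsen, \emph{Microlocal maximal hypoellipticity from the geometric viewpoint: I}, arXiv:2601.22122.
\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, \emph{Balls and metrics defined by vector fields I}, Acta Math. 155 (1985), 103--147.
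\bibitem{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.
\bibitem{Wl} J. W{\l}odarczyk, \emph{Simple Hironaka resolution in characteristic zero}, J. Amer. Math. Soc. 18 (2005), 779--822.
\end{thebibliography}

\end{document}
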